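# Moser's multiset recovery problem has polylogarithmically many exceptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moser's problem (1957) asks for which pairs $(n,s)$ every multiset of $n$ numbers is determined by the sums of its $s$-element subsets. Recovery fails for a trivial reason when $n=2s\ge4$. We prove that it fails for only $(\log N)^{O(1)}$ other pairs with $s<n\le N$. This is best possible apart from the exponent.

## 1. Introduction

Glaudo and Kravitz [GK], building on Ciprietti and Glaudo [CG], determined how far a multiset in a 2-torsion-free abelian group can be recovered from all its subset sums. The original question of this subject concerns sums of a fixed number of elements, and it is still open. It goes back to Moser [M] and is Problem C5 in Guy's book [G]. See [F] for a survey.

For $1\le s<n$, call $(n,s)$ **singular** if two different multisets of $n$ complex numbers have the same multiset of $\binom ns$ sums of $s$ elements. These sums determine the total sum, so $(n,s)$ is singular exactly when $(n,n-s)$ is. The pair $(2s,s)$ is singular for $s\ge2$, because reflection in the mean preserves the $s$-sums.

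### Previous results

* Selfridge and Straus [SS] proved that $(n,2)$ is singular exactly when $n$ is a power of $2$. They also proved that $(n,s)$ is nonsingular if $n$ has a prime factor greater than $s$.
* Gordon, Fraenkel and Straus [GFS] proved that each fixed $s\ge3$ has only finitely many singular $n$.
* The singular $n$ are $6,27,486$ for $s=3$ [SS, FI, BL]. They are $8,12$ for $s=4$ [SS, IK], and $10$ for $s=5$ [AZ].

The recent account [S] records complete answers only for $s\le5$. The prime factor criterion covers a set of pairs of density zero. To my knowledge, it was not known that a positive proportion of pairs is nonsingular.

### New results

**Theorem 1.** *There is an absolute constant $C$ such that the number of singular pairs $(n,s)$ with $n\le N$ and $n\ne2s$ is $O((\log N)^C)$.*

Thus, for all but $O((\log N)^C)$ values of $n\le N$, Moser's problem is settled for all $s<n$ at once: recovery is possible if and only if $s\ne n/2$. The total number of singular pairs with $n\le N$ is $N/2+O((\log N)^C)$. The pairs $(2^j,2)$ show that $C\ge1$. We do not optimize $C$, and we do not decide whether the known list of singular pairs is complete.

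Finitely generated torsion-free abelian groups embed in $\mathbb C$, so the same exceptional set works for all torsion-free abelian groups. For example, outside this set and for $n\ne2s$, an $n$-dimensional representation of a compact connected Lie group is determined by its $s$-th exterior power.

Put
$$\phi_k(t)=\sum_{j\ge1}(-1)^{j-1}j^kt^j,\qquad M(n,s,k)=[t^s]\,(1+t)^n\phi_k(t)=\sum_{j=1}^s(-1)^{j-1}j^k\binom n{s-j}.$$
This is the Moser polynomial $F_{s,k+1}(n)$ of [F]. Let $Z$ be the set of integer triples $(n,s,k)$ with
$$1\le s<n/2,\qquad 0\le k<n\le N,\qquad M(n,s,k)=0.$$

**Theorem 2.** *Only $O((\log N)^C)$ pairs $(n,s)$ occur in triples of $Z$.*

Theorem 1 follows by the classical argument of [SS, GFS]. Let $A\ne B$ have size $n$ and the same $s$-sums. By Newton's identities there is a least $k$, with $0\le k<n$, for which their $(k+1)$-st power sums differ, say by $c\ne0$. Expanding logarithms gives
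$$\prod_{a\in A}(1+te^{\theta a})-\prod_{b\in B}(1+te^{\theta b})=\frac{c\,\theta^{k+1}}{(k+1)!}(1+t)^n\phi_k(t)+O(\theta^{k+2}).$$
The coefficient of $t^s$ on the left vanishes, so $M(n,s,k)=0$.

### Method

For small $k$, we show that the zeros lie on an irreducible curve and count its integer points (§3). For large $k$, we interpolate $M/\binom{n-1}{s-1}$ $p$-adically in all three variables. The resulting series has poles at the positive integers $n$, which are dense in $\mathbb Z_p$. The main step uses these poles to show that the series cannot be too small along an analytic arc (§5). Auxiliary polynomials then confine $Z$ to surfaces, then curves, then points (§6).

This last scheme follows Bombieri–Pila [BP], Heath-Brown [HB] and Pila–Wilkie [PW], with the pigeonhole principle in place of determinants as in Wilkie [W]. For $p$-adic versions see [CCL, BK]. We prove the version we need directly.

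**Notation.** Implied constants are absolute, and $N$ is large. We write $(x)_i=x(x-1)\cdots(x-i+1)$. The forward difference operator is $\Delta$, and $h_j$ is the complete homogeneous symmetric polynomial. We use the standard facts
$$\Delta^l y^k=l!\,h_{k-l}(y,y+1,\dots,y+l),\qquad v_p\binom ni\le\log_p n\quad(0\le i\le n).$$

## 2. Preliminaries

Let $a_i=\Delta^iy^k|_{y=1}$. Then $i!\mid a_i$, and $a_i=0$ for $i>k$. Newton's formula $j^k=\sum_i a_i\binom{j-1}i$ gives
$$\phi_k(t)=\sum_i(-1)^ia_i\Big(\frac t{1+t}\Big)^{i+1}.\tag{1}$$
Hence, for every positive integer $s$ and identically in $n$,
$$M(n,s,k)=\binom{n-1}{s-1}R_k(n,s),\qquad R_k(n,s)=\sum_{i=0}^k(-1)^ia_i\frac{(s-1)_i}{(n-1)_i}.\tag{2}$$
We have $R_0=1$, $R_1=\frac{n-s}{n-1}$ and $R_2=\frac{(n-s)(n-2s)}{(n-1)(n-2)}$. So $k\ge3$ on $Z$.

**Lemma 3.**

*(a) Every point of $Z$ satisfies $k\le s^2\log N$.*

*(b) For fixed $n,k$ with $2^k>N$, at most $3\log_2N$ values of $s$ give points of $Z$.*

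*Proof.* (a) If $M=0$, then $s\ge2$ and $s^k\le(s-1)^k\sum_{i=1}^{s-1}\binom ni\le(s-1)^kN^s$. Thus $e^{k/s}\le N^s$.

(b) Put $e=\lfloor\log_2N\rfloor$. Then
$$P(s)=2^eR_k(n,s)=\sum_i(-1)^i\frac{a_i}{i!}\,\frac{2^e}{\binom{n-1}i}\,(s-1)_i$$
lies in $\mathbb Z_2[s]$. If $P$ has $h$ distinct integer roots of the same parity as $c$, dividing out their linear factors shows that $2^h\mid P(c)$. But $P(1)=2^e$, and $P(2)=2^e(n-2^k)/(n-1)$ has valuation at most $2e$. ∎

## 3. A bound for each exponent

Fix $k\ge3$. The polynomial $Q_k=(n-1)_kR_k\in\mathbb Z[n,s]$ has degree at most $k$. It is divisible by $n-s$, since $\sum_i(-1)^ia_i=0^k=0$. For even $k$ it is also divisible by $n-2s$. Indeed, $2M(2s,s,k)$ is then, up to sign, a $2s$-th difference of $y^k$, which vanishes when $2s>k$. Let $Q_k^*$ be the quotient by these one or two linear factors.

**Lemma 4.** *$Q_k^*$ is absolutely irreducible, of degree $k-1$ for odd $k$ and $k-2$ for even $k$.*

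*Proof.* Expanding (2) at $n=0$ gives
$$R_k(n,s)=s^k+n\sum_{j=1}^{s-1}\frac{s^k-j^k}{s-j}+O(n^2).$$
In particular $Q_k(0,s)=\pm k!\,s^k$. So $Q_k$ has degree $k$, and each of its nonconstant factors vanishes at the origin.

The coefficient of $n$ above is the polynomial $\sum_{c=0}^{k-1}s^{k-1-c}\sum_{j=1}^{s-1}j^c$. For $c\ge1$ we have $\sum_{j=1}^{s-1}j^c=B_cs+\frac c2B_{c-1}s^2+\cdots$, where the $B_c$ are Bernoulli numbers. For odd $k$, the coefficient of $ns$ in $R_k$ is therefore $B_{k-1}\ne0$. For even $k$, the coefficient of $ns^2$ is $\frac{k+1}2B_{k-2}\ne0$.

So $Q_k$ vanishes at the origin to order at most $2$ or $3$, respectively. It has at most that many irreducible factors. ∎

We use the following uniform Bombieri–Pila bound [CCDN, Theorem 3]: *an irreducible affine plane curve over $\mathbb Q$ of degree $d$ has $O(d^3X^{1/d}(\log X+d))$ integer points in $[-X,X]^2$, for $X\ge1$.*

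**Proposition 5.** *For each $k\ge3$, at most $k^{O(1)}\log N$ points of $Z$ have third coordinate $k$.*

*Proof.* **Step 1: convex sets.** A convex set of area $\mathcal A\le k^{O(k)}$ contains at most $k^{O(1)}$ integer zeros of $Q_k^*$. If its lattice points are collinear, this follows from Lemma 4. Otherwise choose three noncollinear ones $z_0,z_1,z_2$. The invertible affine map
$$z\mapsto\big(\det(z-z_0,z_1-z_0),\ \det(z-z_0,z_2-z_0)\big)$$
sends its lattice points to integer points of $[-2\mathcal A,2\mathcal A]^2$. Now apply the cited bound, with $d\ge k/2$.

It therefore suffices to cover our points by $O(k\log N)$ such convex sets.

**Step 2: the leading term.** Write $R_k(n,s)=\Psi(s/n,1/n)$, where
$$\Psi(\rho,\eta)=\sum_i(-1)^ia_i\prod_{c=1}^i\frac{\rho-c\eta}{1-c\eta},\qquad f_k(\rho)=\Psi(\rho,0).$$
We claim that
$$|f_k(\rho)|+|f_k'(\rho)|\ge k^{-O(k)}\qquad(0<\rho\le1/2).\tag{3}$$

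Put $\rho=t/(1+t)$, so that $0<t\le1$. By (1), $\phi_k(t)=\rho f_k(\rho)$. For $j\ge1$, the Eulerian polynomial of degree $j-1$ has only negative real roots, a classical fact. Thus
$$\phi_j(t)=\pm t(1+t)^{-j-1}\prod_{i=1}^{j-1}(t-t_i),\qquad t_i>0.$$
Since $\phi_{j+1}=t\phi_j'$, the ratio $\psi=\phi_{j+1}/\phi_j$ satisfies
$$\psi=1+\sum_i\frac t{t-t_i}-\frac{(j+1)t}{1+t},\qquad -t\psi'=\sum_i\frac{tt_i}{(t-t_i)^2}+\frac{(j+1)t}{(1+t)^2}.$$
Suppose $|\psi|\le1/(4j)$. Then one of the $j$ nonconstant summands of $\psi$ is at most $-1/(2j)$, and the corresponding summand of $-t\psi'$ is at least $1/(4j^2)$. Hence $|\phi_{j+2}/\phi_j|=|t\psi'+\psi^2|\ge1/(8j^2)$. So in all cases
$$\max(|\phi_{j+1}|,|\phi_{j+2}|)\ge\frac{\max(|\phi_j|,|\phi_{j+1}|)}{8j^2}.$$
Starting from $\phi_1\ge\rho/2$, we obtain $\max(|f_k|,|f_{k+1}|)\ge k^{-O(k)}$. Since $f_{k+1}=(1-\rho)(f_k+\rho f_k')$, this proves (3).

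**Step 3: the covering.** Choose $E=k^{O(k)}$, with $E\ge16k$, so that the left side of (3) is at least $1/E$ and the derivatives of $\Psi$ of order at most $2$ are bounded by $E$ on $[-1,1]\times[0,1/(2k)]$.

The points with $n<E^5$ lie in a square of area $E^{10}$. At any other point, $\rho=s/n$ satisfies $|f_k(\rho)|\le E/n$. Hence $|f_k'|\ge1/(4E)$ within distance $1/(4E^2)$ of $\rho$, and $f_k$ has a real root $\rho_0$ with $|\rho-\rho_0|\le4E^2/n$. Taylor expansion at $(\rho_0,0)$ gives
$$s-\rho_0n+\frac{\Psi_\eta(\rho_0,0)}{f_k'(\rho_0)}=O(E^6/n).$$
For each of the at most $k$ roots $\rho_0$, and each dyadic range of $n$, these points lie in a parallelogram of area $O(E^6)$. ∎

## 4. Differences of a $p$-adic power function

Fix a large prime $p$ and a residue $a$ modulo $p-1$. Write $v=v_p$. Let $\Lambda$ be the $p$-adic completion of $\mathbb Z_p[k]$.

For a unit $y$, write $y=\omega(y)\langle y\rangle$, where $\omega(y)^{p-1}=1$ and $\langle y\rangle\equiv1\pmod p$. As in the Kubota–Leopoldt construction, define $g=g_{a,k}:\mathbb Z_p\to\Lambda$ by
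$$g(y)=\omega(y)^a\langle y\rangle^k\quad(p\nmid y),\qquad g(y)=0\quad(p\mid y).$$
If $k$ is specialized to a positive integer with $k\equiv a\pmod{p-1}$, then
$$g(y)\equiv y^k\pmod{p^k}.\tag{4}$$

**Lemma 6.** *Let $1\le t\le r<p$ and $m\ge0$ be integers. Put $l=r+mp^t$ and $q=mp^{t-1}$. Let $0\le j\le p-2$ satisfy $j\equiv a-l\pmod{p-1}$. For $k,y\in\mathbb Z_p$, put $b=(k-l-j)/(p-1)$. Then, for some $\varepsilon\in\mathbb Z_p$,*
$$\frac{\Delta^lg(y)}{l!}\equiv\binom{b+q}q\big(h_j(y,\dots,y+r)+p\varepsilon\big)\pmod{p^t}.$$

*Proof.* By (4) and continuity, we may take $k\equiv a\pmod{p-1}$ to be a large integer and replace $g$ by $y^k$. The left side is then $[X^{k-l}]\prod_{i=0}^l(1-y_iX)^{-1}$, where $y_i=y+i$.

We use a form of Bauer's congruence:
$$\prod_{c\bmod p^t}(1-cX)\equiv(1-X^{p-1})^{p^{t-1}}\pmod{p^t}.$$
It follows by induction on $t$, using $\prod_{h=0}^{p-1}(1-(c+hp^t)X)\equiv(1-cX)^p\pmod{p^{t+1}}$.

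Apply it to the last $mp^t$ factors, and expand the first $r+1$ factors in partial fractions. Modulo $p^t$, the left side becomes
$$\sum_{i=0}^rc_iy_i^{r+j}\,[X^b]\frac1{(1-X)^q(1-y_i^{p-1}X)},\qquad c_i=\prod_{\substack{0\le i'\le r\\ i'\ne i}}(i-i')^{-1}\in\mathbb Z_p^\times.$$
A term with $p\mid y_i$ vanishes modulo $p^t$, because $r\ge t$. Otherwise $Y=y_i^{p-1}\equiv1\pmod p$, and the coefficient of $X^b$ equals
$$\sum_{e\ge0}\frac{(Y-1)^e}{Y^{e+1}}\binom{b+q+e}{q+e}.$$
The terms with $e\ge t$ vanish modulo $p^t$. If $1\le e<t$, then $p\mid q$ and $e<p$, so
$$\binom{b+q+e}{q+e}=\binom{b+q}q\prod_{c=1}^e\frac{b+q+c}{q+c}\in\binom{b+q}q\mathbb Z_p.$$
Since $\sum_ic_iy_i^{r+j}=h_j(y_0,\dots,y_r)$, the lemma follows. ∎

We also need information with $k$ an indeterminate. Let $S$ be the shift $y\mapsto y+1$, and let $\partial=d/dy$. Then
$$\partial^jg=(k)_j\,g_{a-j,k-j},\qquad S^p=\sum_{j\ge0}p^j\partial^j/j!.$$
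Let $\mathcal O$ be the commutative, $p$-adically complete ring of operators generated by $S$ and $\partial$. Its elements take each $g_{a-j,k-j}$ to a $\Lambda$-valued function.

Write $\Delta^p=S^p-1+pU(S)$, where $U\in\mathbb Z[S]$ and $U(1)=0$. Then $\Delta^p=p\mathcal D$ with $\mathcal D\in\mathcal O$, and
$$\mathcal D\equiv\partial+U(S),\qquad \mathcal D^p\equiv\partial^p+U(S^p)\equiv\partial^p\pmod{p\mathcal O}.\tag{5}$$
Define
$$\gamma_i=p^{-\lfloor i/p\rfloor}\Delta^ig=\mathcal D^{\lfloor i/p\rfloor}\Delta^{i\bmod p}g.$$
By (5), $\mathcal D^{pq}\in\sum_{j=0}^qp^{q-j}\partial^{pj}\mathcal O$. Also $(k)_{pj}$ lies in the $j$-th power of the ideal $(p,k^p-k)$. Therefore
$$\gamma_i(y)\in(p,\ k^p-k)^{\lfloor i/p^2\rfloor}\subseteq\Lambda.\tag{6}$$

**Lemma 7.** *Let $l=r+l_1p+l_2p^2\equiv a\pmod{p-1}$, with $2\le r<p$ and $0\le l_1,l_2<p$. Every summand of*
$$I(y,k)=\sum_{j=0}^{p^2-1}\Delta^j\gamma_l(1)\binom{y-1}j$$
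*lies in $\Lambda[y]$. Moreover $I\equiv(k^p-k)^{l_2}I^*\pmod p$ for some $I^*\in\Lambda[y]$ such that, for every integer $y_0$:*

* *$I^*(y_0,k)$ reduces to a nonzero squarefree polynomial in $\mathbb F_p[k]$;*
* *$\partial_yI^*(y_0,k)\equiv0\pmod p$.*

*Proof.* For $j<p^2$ we have $v(j!)=\lfloor j/p\rfloor$, so $\Delta^j/j!\in\mathcal O$. This proves integrality.

Put $a^*=a-l_2$, $k^*=k-pl_2$ and $l^*=r+l_1p$, and let
$$\gamma^*=\mathcal D^{l_1}\Delta^rg_{a^*,k^*}=p^{-l_1}\Delta^{l^*}g_{a^*,k^*}.$$
Define $I^*$ like $I$, with $\gamma^*$ in place of $\gamma_l$. The factorization follows from (5) and $\partial^{pl_2}g=(k)_{pl_2}g_{a^*,k^*}$.

The polynomial $I^*$ interpolates $\gamma^*$ at $1,\dots,p^2$. We may assume $1\le y_0\le p$. Then $I^*(y_0,k)=\gamma^*(y_0)$, and
$$\partial_yI^*(y_0,k)\equiv\frac{\gamma^*(y_0+p)-\gamma^*(y_0)}p\equiv\partial\gamma^*(y_0)=k^*\,\mathcal D^{l_1}\Delta^rg_{a^*-1,k^*-1}(y_0)\pmod p.$$
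By (5), both $\gamma^*(y_0)$ and $\mathcal D^{l_1}\Delta^rg_{a^*-1,k^*-1}(y_0)$ reduce to polynomials in $k$ of degree at most $l_1<p$. They are determined by their values on $\mathbb F_p$, which Lemma 6 computes with $t=1$.

For the first we have $j=0$, and we get a unit times $\prod_{c=1}^{l_1}(r-k+c)$. For the second we have $j=p-2$, and we get zero, because
$$r!\,h_{p-2}(y,\dots,y+r)=\Delta^ry^{r+p-2}\equiv\Delta^ry^{r-1}=0\pmod p$$
for all integers $y$. ∎

## 5. Nonvanishing along arcs

For integers $1\le s_0<n_0/2$, put
$$H_j=h_j(s_0-n_0,\dots,s_0)=\binom{n_0+j}j\int_{[0,1]^{n_0}}(s_0-u_1-\dots-u_{n_0})^j\,du.$$
With $\sigma=s_0-n_0/2\ne0$, the integrals for $j=0,1,2,3$ are
$$1,\qquad\sigma,\qquad\sigma^2+n_0/12,\qquad\sigma(\sigma^2+n_0/4).$$
So $H_0=1$, and $H_1,H_2,H_3$ are nonzero integers. This is where we use $n_0\ne2s_0$.

Fix $z_0=(n_0,s_0,k_0)\in Z$ and a prime $p$ with
$$p\ge(\log N)^4,\qquad s_0>p^{20},\qquad p\nmid(n_0)_{12}H_1H_2H_3.\tag{7}$$
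Take $a=k_0$. Let $r$ be the least nonnegative residue of $n_0$ modulo $p$, so that $12\le r<p$.

On $\mathcal R=\mathbb Z_p[[x_1,\dots,x_\delta]]$, define
$$\operatorname{ord}\sum_\beta c_\beta x^\beta=\min_\beta\big(v(c_\beta)+|\beta|\big).$$
This is the order with respect to the maximal ideal. It is a valuation, and it extends to the fraction field. For $F\in\mathcal R$ and $x\in(p\mathbb Z_p)^\delta$, we have $v(F(x))\ge\operatorname{ord}F$.

Let $n,s,k\in\mathcal R$ have constant terms $n_0,s_0,k_0$, and substitute this $k$ into $g$. For $i,L<n_0$, set
$$\tau_i=(-1)^i\Delta^ig(1)\frac{(s-1)_i}{(n-1)_i},\qquad\Phi_L=\sum_{i=0}^L\tau_i,\qquad G_L=(n-1)_L\Phi_L\in\mathcal R.$$
Each of $\Delta^ig(1)$, $(s-1)_i$ and $(n-1)_i$ has order at least $\lfloor i/p\rfloor$. Also
$$\operatorname{ord}(n-1)_i\le v((n_0-1)_i)\le\frac i{p-1}+\log N.\tag{8}$$
Consequently
$$\operatorname{ord}\tau_i\ge\frac i{2p}\qquad(p^2\le i<n_0).\tag{9}$$

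**Proposition 8.** *Let $\delta=1$. Suppose each of $n,s,k,n-s$ is either constant or has a unit as its linear coefficient. Suppose also that $n$ is nonconstant, or that both $s$ and $k$ are nonconstant. Then, with $L_0=p^{20}$,*
$$\operatorname{ord}\Phi_{L_0}\le3p^{18}.$$

### Proof when $n$ is nonconstant

We find a pole $n=l$ whose residue is not too small. Taking $n-n_0$ as the variable does not change ord, so we regard $s$ and $k$ as functions of $n\in r+p\mathbb Z_p$.

**Candidate poles.** For $h=1,2,3$, choose an integer $\mu_h\in[p^{2h-1},2p^{2h-1}]$ with $\mu_h\equiv a-r\pmod{p-1}$. *Row $h$* consists of the four integers $m=\mu_h-j$, for $0\le j\le3$. To each we attach
$$l=r+mp^{12}\le3p^{17},\qquad q=mp^{11},\qquad b=\frac{k(l)-l-j}{p-1}.$$
These are the data of Lemma 6 with $t=12$. If $m'$ lies in a later row than $m$, then $m'>pm$.

Call $m$ **$s$-bad** if neither $s$ nor $n-s$ is constant, and $s(l)\equiv Y\pmod{p^{23}}$ for an integer $Y$ with $1\le Y\le l$.

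Call $m$ **$k$-bad** if $p^{23}\mid b+i$ for some $1\le i\le q$. In that case $k(l)-l\equiv Y\pmod{p^{23}}$, where $Y=j-(p-1)i$ satisfies
$$-(1-1/p)\,mp^{12}\le Y<0,\qquad Y\equiv j\pmod{p-1}.\tag{10}$$

By Taylor's formula, $s(l)$ and $k(l)-l$ are affine functions of $m$ modulo $p^{24}$, with slopes divisible by $p^{12}$. Suppose $m_1,m_2,m_3$ are bad of the same type, with associated integers $Y_1,Y_2,Y_3$. Then
$$(m_2-m_1)(Y_3-Y_1)-(m_3-m_1)(Y_2-Y_1)=0,\tag{11}$$
because the left side is divisible by $p^{23}$ and has absolute value at most $12p^{22}$.

**At most one row contains two consecutive $s$-bad integers.** Otherwise, take $s$-bad $m_1$ and $m_2=m_1+1$ in one row, and an $s$-bad $m_3$ in a later row. We have $Y_2-Y_1=cp^{12}$ for an integer $c\equiv s'(r)\pmod p$. By (11) and $0<Y_i<(m_i+1)p^{12}$,
$$-1<-\frac{m_1+1}{m_3-m_1}<c<\frac{m_3+1}{m_3-m_1}<2.$$
So $s'(n_0)\equiv0$ or $1\pmod p$. By hypothesis, $s$ or $n-s$ is then constant, a contradiction.

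**At most one row contains two $k$-bad integers.** Otherwise, take $k$-bad $m_1$ and $m_2=m_1+e$ in one row, with $1\le e\le3$, and a $k$-bad $m_3$ in a later row. We have $Y_2-Y_1=cp^{12}$ for an integer $c$, and (10) gives $c\equiv-e\pmod{p-1}$. By (10), (11) and $m_3>pm_1$,
$$-1<-\frac{(1-1/p)m_3}{m_3-m_1}<\frac ce<\frac{m_1}{m_3-m_1}<1.$$
So $0<c+e<6$, which contradicts $p-1\mid c+e$.

**The residue.** Some row has neither of these two properties. It contains at most two $s$-bad integers and at most one $k$-bad integer. Fix an $m$ in this row that is not bad.

We have $v((s(l)-1)_l)\le l\log N$. Indeed, if $s$ or $n-s$ is constant, the factors are nonzero integers of absolute value at most $N$, since $l<s_0<n_0-s_0$. Otherwise each factor has valuation at most $22$.

Next, compare the lists $b+1,\dots,b+q$ and $1,\dots,q$. For $e\le11$ they contain equally many multiples of $p^e$. For $12\le e\le22$ the first contains at most one more than the second. For $e\ge23$ the first contains none. Thus $v\binom{b+q}q\le11$.

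Put $y=s(l)-l$. Then $h_j(y,\dots,y+r)\equiv H_j\not\equiv0\pmod p$, since a complete residue system contributes only the factor $(1-X^{p-1})^{-1}$ to the generating function of the $h_j$. Lemma 6, with $k=k(l)$, now gives
$$v(\Delta^lg(y))\le v(l!)+11.$$

Evaluating $G_{L_0}$ at $n=l$ gives
$$\pm(L_0-l)!\,(s(l)-1)_l\sum_{i=0}^{L_0-l}\Delta^{l+i}g(1)\binom{y-1}i.$$
By Mahler's expansion and (6), the sum is congruent to $\Delta^lg(y)$ modulo $p^{L_0/p}$. It therefore has the same valuation. Hence
$$\operatorname{ord}G_{L_0}\le v(L_0!)+l\log N+11\le\frac{L_0}{p-1}+p^{18}.$$
Subtracting $\operatorname{ord}(n-1)_{L_0}\ge L_0/p$ proves the bound. ∎

### Proof when $n$ is constant

Now $s$ and $k$ have unit linear coefficients. Choose $l<p^3$, nonnegative, with $l\equiv n_0\pmod{p^2}$ and $l\equiv a\pmod{p-1}$. Write $l=r+l_1p+l_2p^2$ in base $p$.

Put $w(i)=v((n_0-1)_i)-\lfloor i/p\rfloor$. Then $\tau_i$ is a unit of $\mathbb Z_p$ times $p^{-w(i)}\gamma_i(1)(s-1)_i$. Explicitly,
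$$w(i)=\mathbf 1_{\{i\bmod p\,\ge\,r\}}+\sum_{\substack{1\le c\le i\\ c\equiv l\ (\mathrm{mod}\ p^2)}}\big(v(n_0-c)-1\big).$$
We split $p^{w(l)}\Phi_{L_0}$ into three ranges.

**The range $i<l$.** Here $w(i)<w(l)$, so these terms lie in $p\mathcal R$.

**The range $l\le i<l+p^2$.** These terms sum to a unit times
$$(s-1)_l\sum_{j=0}^{p^2-1}\eta_j\,\Delta^j\gamma_l(1)\binom{s-l-1}j,\qquad\eta_j=\prod_{c=1}^j\frac c{c-(n_0-l)}\equiv1\pmod p.$$
By Lemma 7, this reduces in $\mathbb F_p[[x]]$ to
$$(s-1)_l\,(k^p-k)^{l_2}\,I^*(s-l,k).$$
The first two factors vanish at $x=0$ to orders at most $\lfloor l/p\rfloor+1$ and $l_2$. By the two properties in Lemma 7, the third is congruent to $I^*(s_0-l,k)$ modulo $x^2$, and so vanishes to order at most $1$. Thus this range has a unit coefficient at $x^\nu$ for some
$$\nu\le\lfloor l/p\rfloor+l_2+2.$$

**The range $i\ge l+p^2$.** Put $h=\lfloor(i-l)/p^2\rfloor\ge1$. Then $w(i)-w(l)\le h\log N$. By (6),
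$$\operatorname{ord}(p^{w(l)}\tau_i)\ge\lfloor i/p\rfloor+\lfloor i/p^2\rfloor-h\log N\ge\lfloor l/p\rfloor+l_2+h(p-\log N)>\nu.$$
So the coefficient of $x^\nu$ in each such term is divisible by $p$.

The coefficient of $x^\nu$ in $p^{w(l)}\Phi_{L_0}$ is therefore a unit. Hence $\operatorname{ord}\Phi_{L_0}\le\nu\le2p^2$. ∎

## 6. Counting the zeros

A **chart** $V$ of dimension $\delta\in\{0,1,2,3\}$ consists of polynomials $P_1,\dots,P_{3-\delta}\in\mathbb Z[n,s,k]$ and a choice of $\delta$ *free* coordinates among $n,s,k$. Let $J$ be the Jacobian determinant of the $P_i$ in the other coordinates, with $J=1$ if $\delta=3$.

The points of $V$ are the complex solutions of $P_1=\dots=P_{3-\delta}=0$ with $J\ne0$. They form a manifold on which the free coordinates are local coordinates.

An integer polynomial has **complexity** at most $D$ if its degree is at most $D$ and its coefficients have absolute value at most $e^D$. A chart has complexity at most $D$ if its defining polynomials do.

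**Proposition 9.** *There is an absolute constant $C_0\ge2$ with the following property. Let $D\ge\log N$, and let $V$ be a chart of dimension $\delta\ge1$ and complexity at most $D$. Then the points of $Z\cap V$ with $k\ge D^{C_0}$ are covered by*

* *at most $D^{C_0}$ charts of dimension $\delta-1$ and complexity at most $D^{C_0}$, and*
* *at most $D^2$ lines parallel to the $s$-axis or the $k$-axis.*

*Proof.* Say that a polynomial $Q$ **cuts** $V$ at $z$ if $Q(z)=0$ but $Q$ does not vanish identically on the germ of $V$ at $z$. The implied constants below do not depend on $C_0$, which is chosen last.

**Step 1: from cutting polynomials to charts.** Let $\partial_i$ denote differentiation along $V$ in the $i$-th free coordinate. By Cramer's rule, $J\partial_iQ$ is, up to sign, a Jacobian determinant of $P_1,\dots,P_{3-\delta},Q$. Suppose $Q$ has complexity $D^{O(1)}$. By induction, $J^{2|\beta|}\partial^\beta Q$ is given on $V$ by an integer polynomial $Q_\beta$ of complexity $(D+|\beta|)^{O(1)}$.

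Suppose $Q$ cuts $V$ at $z$, and vanishes there to order $\nu$. Adjoining $\delta-1$ generic hyperplanes through $z$ gives an isolated solution of multiplicity $\nu$. So $\nu\le D^2\deg Q$ by Bézout's theorem.

Choose $\beta$ and $i$ with $|\beta|=\nu-1$ and $\partial_i\partial^\beta Q(z)\ne0$. Then $z$ lies in the chart obtained by adjoining $Q_\beta$ and removing the $i$-th free coordinate. Each $Q$ produces only $D^{O(1)}$ charts in this way.

It therefore suffices to find $D^{O(1)}$ polynomials of complexity $D^{O(1)}$ such that one of them cuts $V$ at each relevant point off the lines.

**Step 2: degenerate points.** Consider the four forms $\lambda\in\{n,s,k,n-s\}$. If some $\lambda$ is nonconstant on the germ at $z$ but has zero differential at $z$, then one of the polynomials $J\partial_i\lambda$ cuts $V$ at $z$.

If $n$ and one of $s,k$ are constant on the germ, then $\delta=1$. In this case $z$ lies on a line of the permitted kind that is a component of $\{P_1=P_2=0\}$. There are at most $D^2$ such lines. We discard both types of points.

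**Step 3: choosing a prime.** At each remaining point $z$, choose $\xi\in\{0,\dots,4\}^\delta$ such that $\partial_\xi\lambda(z)\ne0$ for every $\lambda$ that is nonconstant on the germ. This is possible because a nonzero polynomial of degree at most $4$ cannot vanish on this grid.

Multiply together $J(z)$, these numbers $J\partial_\xi\lambda(z)$, and the number $(n)_{12}H_1H_2H_3$ attached to $z$. The product is a nonzero integer of absolute value at most $\exp(D^{O(1)})$. By Chebyshev's estimate, some prime $p$ with $(\log N)^4\le p\le D^{O(1)}$ does not divide it.

Partition the points according to $p$, the residue of $z$ modulo $p^2$, and the residue of $k$ modulo $p-1$. There are $D^{O(1)}$ classes. Fix a class $Z'$ and a point $z_0\in Z'$. We will find one polynomial that cuts $V$ at every point of $Z'$. Put
$$d=p^{21},\qquad T=\lceil6d\log N\rceil,\qquad L=2pT.$$
If $C_0$ is large enough, all points of $Z'$ have $n>k>L$. By Lemma 3(a), they also have $s>p^{20}$. So (7) holds.

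Since $p\nmid J(z_0)$, the Taylor series of $n,s,k$ on $V$ at $z_0$ lie in $\mathcal R$. Here the $x_i$ are the free coordinates centered at $z_0$. By uniqueness in Hensel's lemma, every $z\in Z'$ is the value of these series at some $x=pu(z)$ with $u(z)\in(p\mathbb Z)^\delta$.

Restrict the series to the line through $0$ in the direction $\xi$ chosen for $z_0$. Proposition 8 applies to the resulting arc. Restriction cannot decrease $\operatorname{ord}G_{L_0}$. It preserves $\operatorname{ord}(n-c)$ for every integer $c$, since $n$ is either constant or has unit derivative in the direction $\xi$. Together with (9), this gives, in $\mathcal R$,
$$\operatorname{ord}\Phi_L=\operatorname{ord}\Phi_{L_0}\le3p^{18}<\operatorname{ord}(\Phi_L-\Phi_{L_0}).\tag{12}$$

**Step 4: an equation of low multiplicity.** For $0\ne F\in\mathcal R$, let $\overline F$ be the reduction modulo $p$ of $p^{-\operatorname{ord}F}F(pu)$. It is a nonzero polynomial in $\mathbb F_p[u]$ of degree at most $\operatorname{ord}F$, and $F\mapsto\overline F$ is multiplicative. By (12),
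$$\overline{G_L}=\overline{G_{L_0}}\prod_{L_0<c\le L}\overline{(n-c)}.$$
The first factor has degree at most $p^{20}$, by (8) and (12). Each other factor has degree at most $1$, and can vanish at $u=0$ only if $c\equiv n_0\pmod{p^2}$. So the multiplicity $W$ of $\overline{G_L}$ at the origin satisfies
$$W\le p^{20}+L/p^2+1\le4T/p.\tag{13}$$

Put $f(u)=p^{-\operatorname{ord}G_L}G_L(pu)\in\mathbb Z_p[[u]]$. We claim that
$$f(u(z))\equiv0\pmod{p^T}\qquad(z\in Z').\tag{14}$$
To see this, compare $\Phi_L(z)$ with the sum $R_k(n,s)=0$ in (2). The ratios $(s-1)_i/(n-1)_i=\binom{s-1}i/\binom{n-1}i$ have valuation at least $-\log N$. For $i\le L$, (4) gives $\Delta^ig(1)\equiv a_i\pmod{p^k}$. For $i>L$, we have $v(a_i)\ge v(i!)\ge2T$. Thus $v(\Phi_L(z))\ge2T-\log N$.

The valuation of $(n-1)_L$ at $z$ is at least its order. So (12) gives
$$v(f(u(z)))\ge2T-\log N-3p^{18}\ge T,$$
which proves (14).

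**Step 5: the auxiliary polynomial.** Consider the finite ring
$$\mathcal B=\mathbb Z_p[[u]]\big/\big(f,\ p^T,\ (u_1,\dots,u_\delta)^T\big).$$
The reduction of $f$ has multiplicity $W$. So the dimension of $\mathcal B/p\mathcal B$ equals the number of monomials with degree in $[T-W,T)$, which is at most $WT^{\delta-1}$. By Nakayama's lemma, (13) and $p\ge(\log N)^4$,
$$\log|\mathcal B|\le WT^\delta\log p\le4(7d\log N)^{\delta+1}\frac{\log p}p<d^{\delta+1}\log N.$$

Now take the polynomials in the free coordinates that have degree less than $d$ in each variable and coefficients in $\{0,\dots,N^d\}$. There are more than $N^{d^{\delta+1}}>|\mathcal B|$ of them. So two have the same image in $\mathcal B$ under the substitution $x=pu$. Their difference $Q$ is nonzero and has complexity $D^{O(1)}$.

For $z\in Z'$, evaluation at $u(z)$ defines a homomorphism $\mathcal B\to\mathbb Z/p^T\mathbb Z$, by (14). Hence $p^T\mid Q(z)$. But
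$$|Q(z)|\le d^3N^{4d}<p^T,$$
so $Q(z)=0$. A nonzero polynomial in the free coordinates vanishes identically on no germ of $V$. Thus $Q$ cuts $V$ at every point of $Z'$. ∎

### Proof of Theorem 2

Put $D_0=\log N$ and $D_{i+1}=D_i^{C_0}$. By Proposition 5, only $(\log N)^{O(1)}$ points of $Z$ have $k<D_3$.

For the other points, apply Proposition 9 three times, starting from the chart $\mathbb C^3$. They are covered by $(\log N)^{O(1)}$ sets of three kinds:

* A zero-dimensional chart of complexity at most $D_3$. It has at most $D_3^3$ points, by Bézout's theorem.
* A line parallel to the $k$-axis. It contributes at most one pair $(n,s)$.
* A line parallel to the $s$-axis. It contributes at most $3\log_2N$ pairs, by Lemma 3(b).

This proves Theorem 2, and hence Theorem 1. ∎
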